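\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\LR}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the nine-set theorem]{A short proof of the nine-set theorem\\ for the focusing cubic Klein-Gordon equation}
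\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakanishi and Schlag classified the radial solutions of the focusing cubic Klein-Gordon equation in $\R^3$ whose energy exceeds that of the ground state $Q$ by less than $\e^2$. In each time direction such a solution scatters, blows up, or ends within $O(\e)$ of $\pm Q$, and all nine combinations occur. We give a short proof of their theorem. The energy region consists of a neck of size $O(\e)$ around $\pm Q$ and two open sets. Each open set carries a Lyapunov functional which is independent of time and of $\e$, and which is monotone all the way up to the neck. The one-pass property, blow-up and scattering follow from these two differential inequalities. The proof needs no ejection lemma, profile decomposition or long-time perturbation theory, and it does not use the scattering theorem below the ground state energy.
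\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider real-valued radial solutions of
\begin{equation}\label{NLKG}
 \ddot u-\De u+u=u^3,\qquad (t,x)\in\R\times\R^3,
\end{equation}
viewed as curves $\vec u(t)=(u(t),\dot u(t))$ in $\HH:=H^1_\rad\times L^2_\rad$. With $\|\cdot\|_p$ denoting the norm of $L^p(\R^3)$, the conserved energy is
\[
 E(\vec u)=\tfrac12\|\vec u\|_\HH^2-\tfrac14\|u\|_4^4,\qquad
 \|\vec u\|_\HH^2=\|\na u\|_2^2+\|u\|_2^2+\|\dot u\|_2^2 .
\]
A solution \emph{blows up} in positive time if its maximal existence time $T^*$ is finite. It \emph{scatters} as $t\to\I$ if $T^*=\I$ and $\|\vec u(t)-\vec v(t)\|_\HH\to0$ for some solution $v$ of the free equation $\ddot v-\De v+v=0$. The ground state $Q$, which is the positive radial $H^1$ solution of $-\De Q+Q=Q^3$, does neither. Put
\[
 m:=E(Q,0),\qquad d(\vec u):=\min_\pm\|\vec u\mp(Q,0)\|_\HH .
\]

For $E<m$, Payne and Sattinger \cite{PS} found a dichotomy between blow-up and global existence. Ibrahim, Masmoudi and Nakanishi \cite{IMN} proved that the global solutions scatter, using the method of Kenig and Merle \cite{KM}. For related equations, the threshold energy was treated by Duyckaerts and Merle \cite{DM} and by Duyckaerts and Roudenko \cite{DR}. Nakanishi and Schlag \cite{NS} then passed beyond the threshold, to the open invariant set
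\[
 \HH^\e:=\{\vec u\in\HH\mid E(\vec u)<m+\e^2\}.
\]
The purpose of this paper is a simpler proof of their main result, \cite[Theorem 1.1]{NS}.

\begin{thm}[Nakanishi, Schlag]\label{thm:main}
There are $\e_*,C_*>0$ such that the following holds for every $0<\e\le\e_*$. Let $\cS_+$, $\cB_+$ and $\cT_+$ be the sets of data in $\HH^\e$ whose solution, respectively,
\begin{itemize}
\item scatters as $t\to\I$,
\item blows up in positive time,
\item is trapped by $\pm Q$, meaning that $T^*=\I$ and $d(\vec u(t))\le C_*\e$ for all large $t$.
\end{itemize}
Define $\cS_-,\cB_-,\cT_-$ in the same way for negative time. Then $\HH^\e$ is the disjoint union of the nine sets
\[
\begin{array}{lll}
 (1)\ \cS_+\cap\cS_-,\quad & (2)\ \cB_+\cap\cB_-,\quad & (3)\ \cS_+\cap\cB_-,\\[2pt]
 (4)\ \cB_+\cap\cS_-, & (5)\ \cT_+\cap\cS_-, & (6)\ \cS_+\cap\cT_-,\\[2pt]
 (7)\ \cT_+\cap\cB_-, & (8)\ \cB_+\cap\cT_-, & (9)\ \cT_+\cap\cT_-.
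\end{array}
\]
None of them is empty, and each of the sets $(1)$--$(4)$ is open in $\HH$.
\end{thm}

The proof in \cite{NS}, see also \cite{NSbook}, has three main stages. An ejection lemma follows solutions along the unstable mode of $Q$. A one-pass theorem forbids their return; it is proved by a virial identity localized to light cones, with the time axis divided into hyperbolic and variational intervals. Scattering is then obtained by concentration compactness, starting from \cite{IMN}. The same scheme was used for the Schr\"odinger equation in \cite{NS2}, and recently for the Zakharov system by Guo and Nakanishi \cite{GN}. Below the threshold, Dodson and Murphy \cite{DoM} showed that a virial-Morawetz estimate can replace concentration compactness for radial data; see Guo and Shen \cite{GS} for the Klein-Gordon equation in two dimensions. For \eqref{NLKG}, G\'omez and Krieger \cite{GK} obtain effective scattering bounds by induction on the energy. Above the threshold they rely on the no-return result of \cite{NSbook}.

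Here all three stages are replaced by two inequalities which hold at each instant of time. We use the scalar coordinate
\begin{equation}\label{def si}
 \si(u):=\frac{\|u\|_2\|\na u\|_2}{\|Q\|_2\|\na Q\|_2}-1
\end{equation}
to cut $\HH^\e$ into an inner region, a neck and an outer region:
\begin{equation}\label{regions}
 \cI:=\{\si<-A\e\},\qquad \cN:=\{|\si|\le A\e\},\qquad \cO:=\{\si>A\e\},
\end{equation}
where $A:=2/\sqrt m$. The neck lies within $O(\e)$ of $\pm Q$. We exhibit two bounded quadratic forms $V$ and $Y$ on $\HH$, independent of $\e$ and of size $O(\e)$ on $\cN$, such that along the flow
\begin{equation}\label{two ineq}
 \dot V\gec(\e+d)\|u\|_6^6\quad\text{in }\cI,\qquad\qquad \dot Y\gec d+d^2\quad\text{in }\cO.
\end{equation}
Near $\pm Q$ the energy inequality gives $|\dot d|\lec d$. Hence $V$ or $Y$ controls the variation of $d$ during an excursion from the neck, and an excursion which returns cannot go farther than $O(\e)$. A solution which stays in $\cI$ belongs to $L^6_{t,x}$, since $V$ is bounded there, and so it scatters. A solution which stays in $\cO$ blows up. The unstable mode of $Q$ is needed only at the very end, to show that the nine sets are non-empty.

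Several ingredients are borrowed. The idea of excluding returns by a virial identity is that of \cite{NS}. So are the use of large values of $Y=\LR{u|\dot u}$ for the stability of blow-up, and the use of connectedness to find trapped solutions. The product in \eqref{def si} is the one used by Holmer and Roudenko \cite{HR}. The form $V$ is a saturated virial in the sense of Ogawa and Tsutsumi \cite{OT}. Its weight, and the absorption of the error by a radial Sobolev inequality, follow \cite[Section 4]{NS2}, where they serve within the three-stage scheme. At the threshold energy, \cite{DM,DR} control the distance to the ground state by a scalar quantity, integrate that quantity by a virial identity, and exploit that the localization error vanishes at the ground state. What we add is that these devices give \eqref{two ineq} above the threshold, with one fixed weight and without any compactness of the trajectory, and that \eqref{two ineq} yields the whole classification. The further theorems of \cite{NS}, on the precise exit behavior, the center-stable manifold and the threshold solutions, are neither used nor reproved here.

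Section \ref{s:Q} lists the classical results which we quote, and bounds $d$ in terms of $\si$. Section \ref{s:one} proves \eqref{two ineq} and the one-pass theorem. Sections \ref{s:B} and \ref{s:S} treat blow-up and scattering, and Section \ref{s:C} completes the proof of Theorem \ref{thm:main}. We write $r=|x|$ and $\LR{\cdot|\cdot}$ for the $L^2$ pairing. Implicit constants never depend on $\e$ or on the solution, and we always assume $\e\le1$ and $A\e\le1/4$.

\section{The ground state}\label{s:Q}

\subsection{Quoted results}
We use the local theory of \eqref{NLKG}, see \cite[Chapter 2]{NSbook}. All data in $\HH$ have a unique maximal solution, which is continuous in $\HH$ and conserves $E$. If it exists on $[0,t]$, then so do the solutions with nearby data, and they depend continuously on the data in $C([0,t];\HH)$. Regularity in $H^2\times H^1$ persists. If $T^*<\I$, then $\|\vec u(t)\|_\HH\to\I$ as $t\to T^*$. We also use the Strichartz estimate \cite{MNO,NSbook}: on any time interval containing $t_0$,
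\begin{equation}\label{Stz}
 \|\vec w\|_{L^\I_t\HH}+\|w\|_{L^q_tL^6_x}\lec\|\vec w(t_0)\|_\HH+\|\ddot w-\De w+w\|_{L^1_tL^2_x}\qquad(2\le q\le\I).
\end{equation}

The ground state exists and is unique. It is smooth and strictly decreasing in $r$, and it decays exponentially together with its derivatives \cite{St,BL,Co}. The embedding $H^1_\rad\subset L^4$ is compact \cite{St}. The Pohozaev identities read
\[
 \|Q\|_2^2=m,\qquad\|\na Q\|_2^2=3m,\qquad\|Q\|_4^4=4m.
\]
For $u\in H^1_\rad$ put $a:=\|u\|_2/\|Q\|_2$ and $b:=\|\na u\|_2/\|\na Q\|_2$, so that $\si=ab-1$. The sharp Gagliardo-Nirenberg inequality of Weinstein \cite{W} states that
\begin{equation}\label{GN}
 G(u):=m\,ab^3-\tfrac14\|u\|_4^4\ge0,
\end{equation}
with equality only for $u=\alpha Q(\beta x)$, $\alpha\in\R$, $\beta>0$. In particular, $G(u)=0$ and $a=b=1$ imply $u=\pm Q$. An equivalent form of \eqref{GN} is
\begin{equation}\label{K bd}
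 K(u):=\|\na u\|_2^2-\tfrac34\|u\|_4^4\ge-\si(u)\|\na u\|_2^2 .
\end{equation}

\subsection{Distance to the ground state}
Since $ab^3=(1+\si)b^2$ and $a^2+b^2=(a-b)^2+2+2\si$, the energy can be written in the two forms
\begin{align}
 E(\vec u)&=\tfrac12\|\dot u\|_2^2+G(u)+\tfrac m2(a^2+b^2)-m\si b^2,\label{E1}\\
 E(\vec u)-m&=\tfrac12\|\dot u\|_2^2+G(u)+\tfrac m2(a-b)^2-m\si(b^2-1).\label{E2}
\end{align}
Moreover $\si(b^2-1)=\si^2+\si b(b-a)\le(1+b^2)\si^2+\frac14(a-b)^2$, and so
\begin{equation}\label{E3}
 0\le\tfrac12\|\dot u\|_2^2+G(u)+\tfrac m4(a-b)^2\le E(\vec u)-m+m(1+b^2)\si^2 .
\end{equation}
Let $L_+:=-\De+1-3Q^2$, and let $\ell$ be the differential of $\si$ at $Q$. For small $v\in H^1_\rad$,
\begin{equation}\label{Taylor}
\begin{split}
 E(Q+v,0)&=m+\tfrac12\LR{L_+v|v}+O(\|v\|_{H^1}^3),\\
 \si(Q+v)&=\ell(v)+O(\|v\|_{H^1}^2).
\end{split}
\end{equation}
Applying \eqref{E3} to $(Q+sv,0)$ and letting $s\to0$, we find
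\begin{equation}\label{q pos}
 q(v):=\LR{L_+v|v}+4m\,\ell(v)^2\ge0\qquad(v\in H^1_\rad).
\end{equation}

It is classical that $L_+$ has no radial kernel. We recall the argument, which can be found in \cite{CGNT} and \cite{NS}. Suppose $0\ne v\in H^1_\rad$ and $L_+v=0$. By \eqref{q pos}, $L_+$ has at most one negative radial eigenvalue. Sturm's oscillation theorem, applied to $rv$, shows that $v$ changes sign at most once. From $L_+Q=-2Q^3$ and $L_+(Q+rQ_r)=-2Q$ we get $v\perp Q,Q^3$. Thus $v$ does change sign, at some $r_0$. But then $(Q^2-Q(r_0)^2)Qv$ is a nonzero function of one sign with integral zero, which is absurd.

\begin{lem}\label{lem:dist}
For every $M>0$ there is $C(M)$ such that
\[
 d(\vec u)\le C(M)\big(|\si(u)|+\e\big)
\]
whenever $\vec u\in\HH^\e$ and $\|\vec u\|_\HH\le M$.
\end{lem}

\begin{proof}
Otherwise there is a bounded sequence $\vec u_n\in\HH^{\e_n}$ with $d_n:=d(\vec u_n)>0$ and $|\si(u_n)|+\e_n=o(d_n)$. As $d_n$ is bounded, \eqref{E3} gives
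\[
 \|\dot u_n\|_2=o(d_n),\qquad a_n\to1,\qquad b_n\to1,\qquad\|u_n\|_4^4\to4m .
\]
Along a subsequence, $u_n$ converges weakly in $H^1$ and strongly in $L^4$. The limit $u$ has $a,b\le1$ and $\|u\|_4^4=4m$, so \eqref{GN} forces $a=b=1$ and $G(u)=0$. Hence the convergence is strong in $H^1$, and $u=\pm Q$. By symmetry we may take $u=Q$.

Now $d_n\to0$, and $v_n:=(u_n-Q)/d_n$ satisfies $\|v_n\|_{H^1}\to1$. By \eqref{Taylor},
\[
 \ell(v_n)\to0,\qquad\limsup_{n\to\I}\LR{L_+v_n|v_n}\le0 .
\]
Along a further subsequence, $v_n\to v$ weakly in $H^1$ and strongly in $L^4$. Then $\ell(v)=0$ and $3\int Q^2v^2\,dx\ge1\ge\|v\|_{H^1}^2$. So $v\ne0$ and $q(v)\le0$. By \eqref{q pos}, $v$ minimizes $q$. Since $\ell(v)=0$, the Euler-Lagrange equation is $L_+v=0$, a contradiction.
\end{proof}

On $\cI\cup\cN$ we have $\si\le1/4$, so \eqref{E1} bounds $\|\vec u\|_\HH$. Together with Lemma \ref{lem:dist}, this gives
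\begin{equation}\label{static}
 \|\vec u\|_\HH\lec1\ \text{ on }\cI\cup\cN,\qquad d\lec\e\ \text{ on }\cN,\qquad \e+d\lec|\si|\ \text{ on }\cI .
\end{equation}

\section{One-pass theorem}\label{s:one}

We construct the two Lyapunov functionals, and then use them to bound the excursions from the neck.

\subsection{The outer region}
Let $Y(\vec u):=\LR{u|\dot u}$. By the equation and the definition of $E$,
\begin{equation}\label{Y dot}
 \dot Y=\|\dot u\|_2^2-\|u\|_{H^1}^2+\|u\|_4^4=3\|\dot u\|_2^2+\|u\|_{H^1}^2-4E(\vec u).
\end{equation}

\begin{lem}\label{lem:Y}
While a solution is in $\cO$, one has
\[
 \dot Y\ge3\|\dot u\|_2^2+m\si\qquad\text{and}\qquad\dot Y\gec d+d^2 .
\]
\end{lem}

\begin{proof}
From \eqref{E2} we have $m\si(b^2-1)\ge-\e^2$. Therefore
\begin{align*}
 \|u\|_{H^1}^2-4E&\ge m\big[(a-b)^2+2\si+2(b^2-1)\big]-4\e^2\\
 &\ge2m\si-2\e^2/\si-4\e^2\ge m\si .
\end{align*}
In the last step we used $4\e^2=m(A\e)^2$ and $A\e\le\min(\si,1/4)$. This proves the first bound.

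If $\|\vec u\|_\HH^2\le8(m+1)$, the second bound follows from the first, because Lemma \ref{lem:dist} gives $d+d^2\lec d\lec\si$. Otherwise \eqref{Y dot} gives $\dot Y\ge\frac12\|\vec u\|_\HH^2\gec d+d^2$.
\end{proof}

\subsection{A virial identity with a fixed weight}
For $R\ge1$ let $\chi(r):=(1+r/R)^{-1}$. This weight satisfies
\[
 \chi'=-\chi^2/R,\qquad 1-\chi=r\chi/R,\qquad (r\chi)'=\chi^2,\qquad\operatorname{div}(\chi x)=2\chi+\chi^2 .
\]
Define
\begin{equation}\label{def V}
 \Lambda u:=r\chi\,u_r+\tfrac12(2\chi+\chi^2)u,\qquad V(\vec u):=-\LR{\dot u|\Lambda u}.
\end{equation}
The operator $\Lambda$ is antisymmetric, and $|V(\vec u)|\lec R\|u\|_{H^1}\|\dot u\|_2$.

\begin{lem}\label{lem:virial}
Every solution in $\HH$ satisfies $\dot V=K_R(u)$, where
\begin{equation}\label{def KR}
 K_R(u):=\|\na(\chi u)\|_2^2+\frac1{2R^2}\|\chi^2u\|_2^2-\frac14\int(2\chi+\chi^2)u^4\,dx .
\end{equation}
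In particular, $K_R(Q)=0$.
\end{lem}

\begin{proof}
Both $V$ and $K_R$ are continuous on $\HH$. By continuous dependence, it suffices to prove the time-integrated identity for solutions in $H^2\times H^1$. For these, antisymmetry gives $\dot V=\LR{-\De u-u^3|\Lambda u}$. By density we may evaluate this expression for radial $u\in C_c^\I$.

One integration by parts shows that $-\LR{u^3|\Lambda u}$ is the last term of \eqref{def KR}. Put $w:=ru$ and $\phi:=r\chi$, both of which vanish at $r=0$. Then $r\De u=w''$ and $r\Lambda u=\phi w'+\frac12\phi'w$. Integrating by parts,
\begin{align*}
 \LR{-\De u|\Lambda u}&=4\pi\int_0^\I\big[\phi'(w')^2-\tfrac14\phi'''w^2\big]\,dr,\\
 \|\na(\chi u)\|_2^2&=4\pi\int_0^\I[(\chi w)']^2\,dr=4\pi\int_0^\I\big[\chi^2(w')^2-\chi\chi''w^2\big]\,dr .
\end{align*}
Since $\phi'=\chi^2$, $\phi'''=6\chi^4/R^2$ and $\chi\chi''=2\chi^4/R^2$, the first line exceeds the second by $\|\chi^2u\|_2^2/(2R^2)$. This proves the identity. Applied to the static solution $Q$, it gives $K_R(Q)=0$.
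\end{proof}

\subsection{The inner region}
The next lemma is the main step. Its point is that $R$ does not depend on $\e$.

\begin{lem}\label{lem:V}
There is an absolute constant $R\ge1$ such that
\[
 K_R(u)\gec(\e+d(\vec u))\|u\|_6^6\qquad\text{for all }\vec u\in\cI .
\]
\end{lem}

\begin{proof}
By \eqref{static}, $\|u\|_{H^1}\lec1$ and $\e+d\lec|\si|$, where $\si=\si(u)<0$. So it suffices to show $K_R(u)\gec|\si|\|u\|_6^6$. All constants in this proof are independent of $R\ge1$.

\emph{Near $\pm Q$.} The difference $P:=K_R-K$ is the even functional
\[
 P(u)=\int\Big[(\chi^2-1)u_r^2+2\chi\chi'uu_r+\frac{3\chi^4}{2R^2}u^2+\frac{3-2\chi-\chi^2}4u^4\Big]dx .
\]
Each of the four coefficients is $O(\min\{1,(1+r)/R\})$. Hence $P''$ is bounded on bounded subsets of $H^1$, uniformly in $R$, and the decay of $Q$ gives $|P'(Q)v|\lec\|v\|_{H^1}/R$. Also $P(Q)=0$, because $K_R(Q)=K(Q)=0$. Taylor's formula at the nearer of $\pm Q$ yields
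\[
 |P(u)|\lec d/R+d^2\lec|\si|(1/R+|\si|).
\]
If $|\si|$ is small, then so is $d$. Then $\|\na u\|_2^2\ge2m$, and $K(u)\ge2m|\si|$ by \eqref{K bd}. We can therefore fix an absolute constant $\de\in(0,1)$ such that
\[
 K_R(u)\ge m|\si|\gec|\si|\|u\|_6^6\qquad\text{if }|\si|\le\de\text{ and }R\ge1/\de .
\]

\emph{Away from $\pm Q$.} Let $|\si|\ge\de$. For $g\in H^1_\rad$, the Cauchy-Schwarz inequality applied to $g(r)=-\int_r^\I g'(s)\,ds$ gives
\begin{equation}\label{rad Sob}
 \|rg^2\|_\I\le\|\na g\|_2^2 .
\end{equation}
Put $f:=\chi u$. We have $2\chi+\chi^2-3\chi^4\le3\chi(1-\chi^3)\le9\chi(1-\chi)=9r\chi^2/R$. Hence, by \eqref{K bd} and \eqref{rad Sob},
\[
 K_R(u)\ge K(f)-\frac9{4R}\int rf^2u^2\,dx\ge\Big(-\si(f)-\frac9{4R}\|u\|_2^2\Big)\|\na f\|_2^2 .
\]
Since $\|f\|_2\le\|u\|_2$ and $\|\na f\|_2\le\|\na u\|_2+\|u\|_2/R$, we have $\si(f)\le\si(u)+O(1/R)$. So we can fix $R\ge1/\de$, depending only on $\de$, such that
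\[
 K_R(u)\ge\tfrac12|\si|\,\|\na f\|_2^2 .
\]
Finally $u^2\le2(1+r^2)f^2$. By H\"older, Sobolev and \eqref{rad Sob},
\[
 \|u\|_6^6\le2\|f\|_6^2\|u\|_6^4+2\|rf^2\|_\I\|ru^2\|_\I\|u\|_2^2\lec\|\na f\|_2^2 . \qedhere
\]
\end{proof}

From now on $R$ is fixed as in Lemma \ref{lem:V}, so that \eqref{two ineq} holds. Since $\|\dot u\|_2\le d(\vec u)$, \eqref{static} provides an absolute constant $C_1$ such that
\begin{equation}\label{neck}
 d+|V|+|Y|\le C_1\e\quad\text{on }\cN,\qquad\qquad|V|\le C_1\quad\text{on }\cI .
\end{equation}

\subsection{Excursions from the neck}
If $u$ is a solution, then $v=u\mp Q$ solves $\ddot v-\De v+v=u^3\mp Q^3$. The right-hand side is bounded in $L^2$ by $C(\|v\|_{H^1}+\|v\|_{H^1}^3)$. By the energy inequality for the free equation, $d(t):=d(\vec u(t))$ is locally Lipschitz, and
\begin{equation}\label{d dot}
 |\dot d|\lec d+d^3\qquad\text{for almost every }t .
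\end{equation}
Fix $\de_0\in(0,1)$ such that
\begin{equation}\label{def de0}
 d(\vec u)\le\de_0\implies\|u\|_6\ge\tfrac12\|Q\|_6 .
\end{equation}

\begin{thm}[One-pass theorem]\label{thm:one}
There is an absolute constant $C_*$ with the following property for all small $\e$. If a solution lies in $\cN$ at two times $t_1<t_2$, then $d(t)\le C_*\e$ for all $t\in[t_1,t_2]$.
\end{thm}

\begin{proof}
By \eqref{neck} we need only consider $t$ with $\vec u(t)\notin\cN$. Let $(s_1,s_2)$ be the maximal interval around $t$ on which the solution avoids $\cN$. Then $\vec u(s_1),\vec u(s_2)\in\cN$, and between these times the solution stays either in $\cI$ or in $\cO$. Let $W=V$ in the first case and $W=Y$ in the second.

Put $\theta:=\min(d,\de_0)$. Where $d<\de_0$, \eqref{d dot}, \eqref{def de0} and \eqref{two ineq} give $|\dot\theta|\lec d\lec\dot W$. On the rest of $(s_1,s_2)$ we have $\dot\theta=0\le\dot W$ almost everywhere. Integrating and using \eqref{neck},
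\[
 \theta(t)\le d(s_1)+C\big[W(\vec u(s_2))-W(\vec u(s_1))\big]\le(1+2C)C_1\e=:C_*\e .
\]
We take $\e$ so small that $C_*\e<\de_0$. Then $d(t)=\theta(t)\le C_*\e$.
\end{proof}

\section{Blow-up in the outer region}\label{s:B}

\begin{prop}\label{prop:B}
A solution which stays in $\cO$ on some interval $[t_0,T^*)$ has $T^*<\I$. The set $\cB_+$ is open.
\end{prop}

\begin{proof}
The first claim follows by the concavity argument of \cite{Le,PS}. Suppose $T^*=\I$. By Lemma \ref{lem:Y}, $\dot Y\ge mA\e$ for $t\ge t_0$, so $Y>0$ for large $t$. The function $y:=\|u\|_2$ is positive in $\cO$, and $3Y^2\le3y^2\|\dot u\|_2^2\le y^2\dot Y$. Thus for large $t$,
\[
 \frac{d}{dt}\frac1y=-\frac Y{y^3}<0,\qquad\frac{d^2}{dt^2}\frac1y=\frac{3Y^2-y^2\dot Y}{y^5}\le0 .
\]
This is impossible for a positive function on a half-line.

For the second claim, consider the open set $\mathcal U:=\{\vec u\in\cO\mid Y(\vec u)>C_1\e\}$. A solution can leave $\cO$ only through $\cN$, where $Y\le C_1\e$, and $Y$ increases until it does. So $\mathcal U$ is forward invariant, and $\mathcal U\subset\cB_+$ by the first claim.

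Conversely, let $\vec u(0)\in\cB_+$. Then $d(t)\to\I$ as $t\to T^*$, so by \eqref{static} the solution is in $\cO$ for $t$ near $T^*$. There, \eqref{d dot} and Lemma \ref{lem:Y} give
\[
 \frac{d}{dt}\log(1+d(t))\lec d(t)+d(t)^2\lec\dot Y .
\]
Hence $Y\to\I$, and the solution enters $\mathcal U$ before $T^*$. By continuous dependence, so do all solutions with nearby data.
\end{proof}

\section{Scattering in the inner region}\label{s:S}

By Duhamel's formula and \eqref{Stz}, a solution with $\|u^3\|_{L^1_tL^2_x}=\|u\|_{L^3_tL^6_x}^3<\I$ on some interval $[T,T^*)$ is bounded in $\HH$ there, has $T^*=\I$, and scatters.

\begin{prop}\label{prop:S}
A solution which stays in $\cI$ on some interval $[t_0,T^*)$ scatters as $t\to\I$. The set $\cS_+$ is open.
\end{prop}

\begin{proof}
Since $\cI$ is bounded, $T^*=\I$. By Lemmas \ref{lem:virial} and \ref{lem:V} and by \eqref{neck},
\[
 \e\int_{t_0}^\I\|u(t)\|_6^6\,dt\lec\sup_{\cI}|V|\le C_1 .
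\]
Given $\mu>0$, we can thus choose $T\ge t_0$ with $\|u\|_{L^6(T,\I;L^6_x)}\le\mu$. Let $X(t):=\|u\|_{L^2(T,t;L^6_x)}$. By \eqref{Stz} and H\"older's inequality in time,
\[
 X(t)\le C+C\|u\|_{L^3(T,t;L^6_x)}^3\le C+C\mu^{3/2}X(t)^{3/2},
\]
with an absolute constant $C$. The function $X$ is continuous and $X(T)=0$. If $\mu$ is small, it follows that $X(t)\le2C$ for all $t\ge T$. Then $u\in L^3(T,\I;L^6_x)$, and $u$ scatters.

Openness is standard. For a solution $u$ defined at time $T$, let $v_T$ be the free solution with $\vec v_T(T)=\vec u(T)$. By \eqref{Stz},
\[
 \|u\|_{L^3(T,t;L^6_x)}\le\|v_T\|_{L^3(T,\I;L^6_x)}+C\|u\|_{L^3(T,t;L^6_x)}^3\qquad(T\le t<T^*).
\]
By continuity in $t$, there is an absolute $\mu_0>0$ such that $\|v_T\|_{L^3(T,\I;L^6_x)}<\mu_0$ implies scattering. For each $T\ge0$ this is an open condition on $\vec u(0)$. If $u$ scatters to the free solution $v$, the condition holds for large $T$, because
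\[
 \|v_T\|_{L^3(T,\I;L^6_x)}\le\|v\|_{L^3(T,\I;L^6_x)}+C\|\vec u(T)-\vec v(T)\|_\HH\to0 . \qedhere
\]
\end{proof}

\section{The nine sets, proof of Theorem \ref{thm:main}}\label{s:C}

\subsection{Trichotomy and openness}
Let $\vec u(0)\in\HH^\e$. Since $\si(u(t))$ is continuous, exactly one of the following occurs.
\begin{itemize}
\item[(T)] The solution is in $\cN$ along a sequence of times tending to $T^*$. By Theorem \ref{thm:one}, $d(t)\le C_*\e$ from any visit to $\cN$ onward. So $T^*=\I$ and the solution is trapped.
\item[(B)] It is in $\cO$ for all $t$ near $T^*$. It blows up, by Proposition \ref{prop:B}.
\item[(S)] It is in $\cI$ for all $t$ near $T^*$. It scatters, by Proposition \ref{prop:S}.
\end{itemize}
A scattering solution has $\liminf_{t\to\I}\|u(t)\|_6=0$ by \eqref{Stz}. It is therefore not trapped, by \eqref{def de0} and $C_*\e<\de_0$. Hence $\HH^\e$ is the disjoint union of $\cT_+$, $\cB_+$ and $\cS_+$, and these sets correspond exactly to the cases (T), (B) and (S). Reversing time gives the same for $\cT_-$, $\cB_-$ and $\cS_-$. This proves the decomposition into nine sets. By Propositions \ref{prop:B} and \ref{prop:S}, $\cB_\pm$ and $\cS_\pm$ are open, and so are the sets (1)--(4).

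\subsection{All nine cases occur}
We find all nine behaviors among data whose two components are multiples of $Q$. The essential spectrum of $L_+$ is $[1,\I)$, and $\LR{L_+Q|Q}=-8m<0$. So $L_+$ has a lowest eigenvalue $-k^2$, $k>0$, with a positive eigenfunction $\rho$. Let $u_{\xi,\eta}$ be the solution with data
\[
 \vec u_{\xi,\eta}(0)=\big((1+\xi+\eta)Q,\ k(\xi-\eta)Q\big),\qquad|\xi|,|\eta|\le h:=c\e .
\]
For these data,
\begin{equation}\label{square}
 \si=(1+\xi+\eta)^2-1,\qquad E=m-m\si^2+\tfrac12mk^2(\xi-\eta)^2 .
\end{equation}
We fix the absolute constant $c>0$ so small that the whole square of data lies in $\cN\subset\HH^\e$. Note that $u_{\xi,\eta}(-t)=u_{\eta,\xi}(t)$.

Suppose that $u=u_{\xi,\eta}$ is trapped as $t\to\I$. It is in case (T) and starts in $\cN$, so $d(t)\le C_*\e$ for all $t\ge0$. By continuity, $v:=u-Q$ satisfies $\|\vec v(t)\|_\HH\le C_*\e$ for all $t\ge0$. From $\ddot v+L_+v=3Qv^2+v^3$ we see that the bounded function $\la:=\LR{kv+\dot v|\rho}$ solves $\dot\la=k\la+O(\e^2)$. Integrating the derivative of $e^{-kt}\la$ over $[0,\I)$, we obtain
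\[
 2k\xi\LR{Q|\rho}=\la(0)=O(\e^2).
\]
As $\LR{Q|\rho}>0$, this gives $|\xi|\lec\e^2$. For small $\e$, the two sides $\{\xi=\pm h\}$ of the square therefore do not meet $\cT_+$. Each of them is connected, and so lies in just one of the disjoint open sets $\cB_+$ and $\cS_+$.

At the corner $(h,h)$, \eqref{square} gives $E<m$ and $\si>0$. By \eqref{E2}, $\si$ cannot vanish when $E<m$. So $\si$ stays positive, which excludes case (S). In the same way $\si$ stays negative for the corner $(-h,-h)$, which excludes case (B). Using time reversal as well, we conclude that
\[
 \{\xi=h\}\subset\cB_+,\quad\{\xi=-h\}\subset\cS_+,\quad\{\eta=h\}\subset\cB_-,\quad\{\eta=-h\}\subset\cS_- .
\]

The four corners now belong to the four sets (1)--(4). Each of the sides $\{\eta=\pm h\}$ joins $\cS_+$ to $\cB_+$, and so meets $\cT_+$. This gives (5) and (7). Likewise the sides $\{\xi=\pm h\}$ meet $\cT_-$, which gives (6) and (8). The center of the square is $(Q,0)$, which belongs to (9). The proof of Theorem \ref{thm:main} is complete.\qed

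\begin{rem}
Each of the nine sets is infinite, as noted in \cite{NS}. For (1)--(8), the argument above works for every $h\in[c\e/2,c\e]$ if $\e$ is small. For (9), translate the diagonal $\{\xi=\eta\}$ by $(\psi,0)$, where $\psi\perp Q$ is small in $H^1_\rad$. The new segment still joins $\cS_+$ to $\cB_+$ within $\HH^\e$, so it meets $\cT_+$. Its solutions are even in time, so this point also lies in $\cT_-$.
\end{rem}

\appendix
\section{Table of notation}

\begin{center}\small
\begin{tabular}{l|l|l}
\hline
symbol & meaning & introduced in\\
\hline
$m$, $d$ & energy of $Q$, distance to $\pm Q$ & Section 1\\
$\si$ & signed coordinate across the neck & \eqref{def si}\\
$\cI,\cN,\cO$ & inner region, neck, outer region & \eqref{regions}\\
$a,b,G$ & normalized norms, Gagliardo-Nirenberg deficit & \eqref{GN}\\
$K$, $K_R$ & virial functional and its weighted form & \eqref{K bd}, \eqref{def KR}\\
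$Y$, $V$ & Lyapunov functionals on $\cO$ and on $\cI$ & \eqref{Y dot}, \eqref{def V}\\
\hline
\end{tabular}
\end{center}

\medskip\noindent
The constants are fixed in the order $A,\ \de,\ R,\ C_1,\ \de_0,\ C_*,\ c,\ \e_*$.

\begin{thebibliography}{99}

\bibitem{BL} H.~Berestycki, P.-L.~Lions, \emph{Nonlinear scalar field equations. I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{CGNT} S.-M.~Chang, S.~Gustafson, K.~Nakanishi, T.-P.~Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. \textbf{39} (2007/08), 1070--1111.

\bibitem{Co} C.~V.~Coffman, \emph{Uniqueness of the ground state solution for $\Delta u-u+u^3=0$ and a variational characterization of other solutions}, Arch. Rational Mech. Anal. \textbf{46} (1972), 81--95.

\bibitem{DoM} B.~Dodson, J.~Murphy, \emph{A new proof of scattering below the ground state for the 3d radial focusing cubic NLS}, Proc. Amer. Math. Soc. \textbf{145} (2017), 4859--4867.

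\bibitem{DM} T.~Duyckaerts, F.~Merle, \emph{Dynamics of threshold solutions for energy-critical wave equation}, Int. Math. Res. Pap. (2008), rpn002.

\bibitem{DR} T.~Duyckaerts, S.~Roudenko, \emph{Threshold solutions for the focusing 3D cubic Schr\"odinger equation}, Rev. Mat. Iberoam. \textbf{26} (2010), 1--56.

\bibitem{GK} J.~G\'omez, J.~Krieger, \emph{Effective threshold dynamics for the cubic nonlinear Klein-Gordon equation in three dimensions}, arXiv:2610.41718.

\bibitem{GN} Z.~Guo, K.~Nakanishi, \emph{Global dynamics above the ground state energy for the 3D Zakharov system}, arXiv:2608.14993.

\bibitem{GS} Z.~Guo, J.~Shen, \emph{Scattering below the ground state for the 2D non-linear Schr\"odinger and Klein-Gordon equations revisited}, arXiv:1906.01804.

\bibitem{HR} J.~Holmer, S.~Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{282} (2008), 435--467.

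\bibitem{IMN} S.~Ibrahim, N.~Masmoudi, K.~Nakanishi, \emph{Scattering threshold for the focusing nonlinear Klein-Gordon equation}, Anal. PDE \textbf{4} (2011), 405--460.

\bibitem{KM} C.~Kenig, F.~Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation}, Acta Math. \textbf{201} (2008), 147--212.

\bibitem{Le} H.~A.~Levine, \emph{Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. \textbf{192} (1974), 1--21.

\bibitem{MNO} S.~Machihara, K.~Nakanishi, T.~Ozawa, \emph{Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation}, Rev. Mat. Iberoam. \textbf{19} (2003), 179--194.

\bibitem{NS} K.~Nakanishi, W.~Schlag, \emph{Global dynamics above the ground state energy for the focusing nonlinear Klein-Gordon equation}, J. Differential Equations \textbf{250} (2011), 2299--2333; arXiv:1005.4894.

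\bibitem{NS2} K.~Nakanishi, W.~Schlag, \emph{Global dynamics above the ground state energy for the cubic NLS equation in 3D}, Calc. Var. Partial Differential Equations \textbf{44} (2012), 1--45; arXiv:1007.4025.

\bibitem{NSbook} K.~Nakanishi, W.~Schlag, \emph{Invariant manifolds and dispersive Hamiltonian evolution equations}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2011.

\bibitem{OT} T.~Ogawa, Y.~Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{92} (1991), 317--330.

\bibitem{PS} L.~E.~Payne, D.~H.~Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. \textbf{22} (1975), 273--303.

\bibitem{St} W.~A.~Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{W} M.~I.~Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

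\end{thebibliography}

\end{document}
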